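\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ct}{\mathcal T}
\newcommand{\cx}{\mathcal X}
\newcommand{\oa}{\overline{\mathcal A}}
\newcommand{\ob}{\overline{\mathcal B}}
\newcommand{\GCat}{\mathbf G\text{-}\mathbf{Cat}}
\newcommand{\Psd}{\mathbb P\mathbf{sd}^{l}}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\two}{\mathbf 2}
\newcommand{\one}{\mathbf 1}

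\title[The homotopy category of Gray-categories]{A short proof that the homotopy category of Gray-categories is symmetric monoidal closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke and Lobbia proved that their left-sharp skew monoidal structure on Gray-categories is compatible with Lack's model structure and becomes symmetric monoidal closed on the homotopy category. We give a short proof of this theorem, starting from the same skew structures. The main point is that Ken Brown's lemma applies to the internal hom before anything is known about its effect on fibrations. As a result, the hardest step of the original proof, that pointwise equivalences are equivalences, is no longer needed. We also prove that statement in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

With the Gray tensor product, $2$-categories form a monoidal model category, and so their homotopy category is symmetric monoidal closed. This argument is unavailable one dimension higher, since no tensor product makes Lack's model category $\GCat$ of Gray-categories \cite{Lack} into a monoidal model category \cite{BG}.

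Bourke and Lobbia got around the obstruction by using skew monoidal structures. In \cite{BL1} they constructed one, now called the \emph{left-sharp} structure $(\GCat,\otimes,\one)$, whose internal hom $[\ca,\cb]_s$ consists of Gray-functors, pseudo-transformations and higher cells. In \cite{BL2} they showed that a larger hom $[\ca,\cb]$, whose objects are pseudomaps, belongs to a symmetric closed multicategory. On this basis they proved the following in \cite[Theorems 8.9, 8.11 and 8.24]{BL3}.

\begin{theorem*}
The left-sharp skew monoidal structure satisfies Axiom MC of \cite{Bourke}, and the skew monoidal structure that it induces on the homotopy category of Gray-categories is symmetric monoidal closed.
\end{theorem*}

The full statement is Theorem \ref{thm:main} below. The proof in \cite{BL3} depends on showing that a pseudo-transformation whose components are equivalences is an equivalence. That is done by identifying the coalgebras for the pseudomap classifier, replacing pseudo-transformations by semi-strict ones, and analysing the hom out of the free adjoint biequivalence. It follows that path objects commute with homs. This is used to verify Axiom MC, and used again in the inductive arguments which compare loose and left-sharp homotopies of multimaps.

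Our proof needs none of these steps. It rests on three facts.
\begin{enumerate}
\item \emph{(Lifting.)} For cofibrant $\ca$, the functor $[\ca,-]_s$ preserves trivial fibrations. As every Gray-category is fibrant, it therefore preserves all weak equivalences.
\item \emph{(Strictification.)} For cofibrant $\ca$, the inclusion $[\ca,\cb]_s\to[\ca,\cb]$ is a weak equivalence with a retraction natural in $\cb$.
\item \emph{(Transposition.)} An equivalence between multimaps into $\cb$ gives a multimap into the Gray-category $P\cb$ of equivalences in $\cb$.
\end{enumerate}
Together they give, for cofibrant $\ca$ and $\cb$, bijections
\[
\Ho(\ca,\cc)\cong\pi_0[\ca,\cc]\qquad\text{and}\qquad \Ho(\ca\otimes\cb,\cc)\cong\pi_0[\ca,[\cb,\cc]],
\]
where $\pi_0$ denotes the set of equivalence classes of objects. The rest, including Axiom MC, is formal.

Section \ref{sect:prelim} states the results that we assume. They concern either the model structure alone or the skew structures alone, and all are also assumed in \cite{BL3}. The three facts above are proved in Sections \ref{sect:hoprelim} and \ref{sect:strict}. In Section \ref{sect:equiv} we obtain the two bijections and, separately, the theorem on pointwise equivalences. Section \ref{sect:main} proves the main theorem.

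\subsection{Related work}
The theorems proved here are due to Bourke and Lobbia, and we keep several of their ingredients, which we prove again. The lifting argument is essentially that of \cite[Proposition 8.3]{BL3}. The retraction is that of \cite[Theorem 6.16 and Proposition 6.17]{BL3}, except that we build it from an arbitrary section of the pseudomap classifier, as for the flexible algebras of \cite{BKP}. The Gray-category $P\cb$ is their variant of Lack's path object, and the unary case of transposition is in \cite[Proposition 5.5]{BL3}. They too obtain the symmetry from a homotopy multicategory, by means of Hermida's universal multimaps \cite{Hermida}.

What is new is the way of combining these in the proofs of Theorems \ref{thm:key} and \ref{thm:pointwise}. Brown's lemma does occur in \cite[Lemma 8.17]{BL3}, but only after Axiom MC has been established; here it is the starting point. For an analogous use of that lemma on levelwise equivalences in type theory, see \cite[Section 4.2.1]{CHS}. An explicit construction of weak inverses to transformations in functor tricategories was given by Gurski \cite[Section 4]{Gurski}.

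\section{Preliminaries on Gray-categories and their skew structures}\label{sect:prelim}

In this section we fix notation and state the four results, labelled (Q), (M), (T) and (L), on which the proof depends.

\subsection{Equivalences and pseudomaps}
For a Gray-category $\cb$, let $h\cb$ be the category with the same objects whose morphisms are $1$-cells, taken up to equivalence in the hom $2$-categories. A $1$-cell is an \emph{equivalence} if it is invertible in $h\cb$. Whiskering with such a $1$-cell is a biequivalence of hom $2$-categories. We write $x\simeq y$ if $x$ and $y$ are isomorphic in $h\cb$, write $\langle x\rangle$ for the class of $x$, and write $\pi_0\cb$ for the set of classes.

A \emph{pseudomap} $F\colon\ca\rightsquigarrow\cb$ is given by $2$-functors on homs, preserves identity $1$-cells, and preserves composition of $1$-cells up to coherent invertible $2$-cells \cite[Appendix A.1]{BL1}. It therefore induces a functor $h\ca\to h\cb$, and so preserves equivalences. Straight arrows between Gray-categories denote Gray-functors. The following is due to Gohla \cite[Theorem 2.14 and Lemma 2.25]{Gohla}.

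\begin{itemize}
\item[(Q)] There is a pseudomap $q\colon\ca\rightsquigarrow Q\ca$ such that each pseudomap $F\colon\ca\rightsquigarrow\cb$ equals $F'q$ for a unique Gray-functor $F'\colon Q\ca\to\cb$. The Gray-functor $p=(1_\ca)'\colon Q\ca\to\ca$ is bijective on objects, full on $1$-cells, and fully faithful on $2$-cells and $3$-cells.
\end{itemize}

\subsection{The two internal homs}\label{sect:homs}
We write $[\ca,\cb]$ for the Gray-category called $\mathbf{Psd}(\ca,\cb)$ in \cite{BL1} and $\mathbf{Psd}_p(\ca,\cb)$ in \cite{BL3}. Its objects are the pseudomaps, and its higher cells have the following components in $\cb$.
\begin{itemize}
\item A $1$-cell $\alpha\colon F\to G$, or \emph{pseudo-transformation}, has a $1$-cell $\alpha_x\colon Fx\to Gx$ for each object $x$. For each $k\colon x\to y$ it has an adjoint equivalence $\alpha_k\colon Gk\circ\alpha_x\to\alpha_y\circ Fk$ in $\cb(Fx,Gy)$, which is the identity when $k$ is. It also has an invertible $3$-cell for each $2$-cell of $\ca$, and one for each composable pair of $1$-cells.
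\item A $2$-cell $\Gamma\colon\alpha\to\beta$ has a $2$-cell $\Gamma_x\colon\alpha_x\to\beta_x$ for each $x$ and an invertible $3$-cell for each $k$.
\item A $3$-cell $\Gamma\to\Delta$ has a $3$-cell $\Gamma_x\to\Delta_x$ for each $x$.
\end{itemize}
All remaining axioms are equations between $3$-cells, formed from these data by the operations of $\cb$; see \cite[Appendix A]{BL1}. We write $[\ca,\cb]_s$ for the full sub-Gray-category on the Gray-functors and $J$ for its inclusion.

Taking components at $x$ is a Gray-functor $\mathrm{ev}_x\colon[\ca,\cb]\to\cb$. Applying a Gray-functor $f\colon\cb\to\cc$ to all components gives a Gray-functor $[\ca,f]$. In this way $[\ca,-]$ and $[\ca,-]_s$ are endofunctors of $\GCat$, and $J$ is natural. If $\cb'\subseteq\cb$ is a full sub-Gray-category, then $[\ca,\cb']$ is the full sub-Gray-category of $[\ca,\cb]$ on the pseudomaps which send all objects into $\cb'$.

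\subsection{The multicategory and the left-sharp tensor product}
The next statement is \cite[Corollary 6.13]{BL2}, together with the low-dimensional description in \cite[Section 6]{BL1}.

\begin{itemize}
\item[(M)] Gray-categories are the objects of a symmetric closed multicategory $\Psd$, whose nullary maps are objects, whose unary maps are pseudomaps, and whose internal hom is $[\ca,\cb]$. The maps $\mathrm{ev}_x$ and $[\ca,f]$ determined by the closed structure are those just described.
\end{itemize}

\begin{notation*}
By a multimap $\oa\rightsquigarrow\cb$, where $\oa=(\ca_1,\dots,\ca_n)$, we mean one in $\Psd$. We put
\[
[\oa;\cb]=[\ca_1,[\ca_2,\dots[\ca_n,\cb]\dots]],
\]
and define $[\oa;\cb]_s$ in the same way using $[-,-]_s$ throughout. By closedness, multimaps $\overline\cx\rightsquigarrow[\oa;\cb]$ correspond naturally to multimaps $\overline\cx,\oa\rightsquigarrow\cb$, which we call their transposes. In particular, we identify the objects of $[\oa;\cb]$ with the multimaps $\oa\rightsquigarrow\cb$.
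\end{notation*}

The left-sharp structure is constructed in \cite[Theorems 7.5 and 7.6]{BL1} by representing a class of these multimaps. The construction gives the following.

\begin{itemize}
\item[(T)] There is a skew monoidal category $(\GCat,\otimes,\one)$ with invertible unit constraints, in which $-\otimes\cb$ is left adjoint to $[\cb,-]_s$. There are binary maps $\theta\colon\ca,\cb\rightsquigarrow\ca\otimes\cb$ such that, if $F\colon\ca\otimes\cb\to\cc$ has adjunct $\widehat F\colon\ca\to[\cb,\cc]_s$, then $F\theta$ is the transpose of $J\widehat F$. The tensor product of Gray-functors and the associator $\mathsf a\colon(\ca\otimes\cb)\otimes\cc\to\ca\otimes(\cb\otimes\cc)$ satisfy
\begin{equation}\label{eq:tensor}
(f\otimes g)\,\theta=\theta(f,g)\qquad\text{and}\qquad \mathsf a\,(\theta\circ_1\theta)=\theta\circ_2\theta.
\end{equation}
\end{itemize}

\subsection{The model structure}
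The last result that we assume is due to Lack \cite[Sections 2--4]{Lack}.

\begin{itemize}
\item[(L)] There is a cofibrantly generated model structure on $\GCat$ in which every object is fibrant. The weak equivalences are the triequivalences, that is, the Gray-functors $f$ which are biequivalences on homs and for which $hf$ is an equivalence. The trivial fibrations are the Gray-functors which are surjective on objects and \emph{locally trivial fibrations}, meaning full on $1$-cells and $2$-cells and fully faithful on $3$-cells. The domains of the generating trivial cofibrations are the free Gray-categories on an $n$-cell, for $n=0,1,2$.
\end{itemize}

Trivial fibrations are surjective on $n$-cells, so these three domains, the first of which is $\one$, are cofibrant. Note also that $\pi_0$ sends weak equivalences to bijections.

Let $\gamma\colon\GCat\to\Ho$ be the localisation at the weak equivalences. The homotopy category $\Ho$ is equivalent to its full subcategory $\Ho_c$ of cofibrant objects. As all objects are fibrant, the general theory \cite[Lemma 1.1.12 and Theorem 1.2.10]{Hovey} gives the following.
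\begin{itemize}
\item An endofunctor of $\GCat$ which preserves trivial fibrations preserves weak equivalences (Brown's lemma).
\item If $\ca$ is cofibrant, each morphism $\ca\to\cb$ of $\Ho$ is $\gamma F$ for some Gray-functor $F$.
\item A Gray-functor $F$ is a weak equivalence if and only if $\gamma F$ is invertible.
\end{itemize}

\section{Homotopical preliminaries}\label{sect:hoprelim}

This section contains the only two arguments in which we lift cells by hand.

\subsection{Lifting along trivial fibrations}

\begin{lemma}\label{lem:lift}
Let $f\colon\cb\to\cc$ be a trivial fibration and $\ca$ any Gray-category. Then $[\ca,f]$ is locally a trivial fibration. In lifting a pseudo-transformation, the lifts of its $1$-cell components may be prescribed. If $f$ is faithful on $2$-cells, they determine the lift uniquely.
\end{lemma}

\begin{proof}
Let $F,G\colon\ca\rightsquigarrow\cb$ and $\alpha\colon fF\to fG$. Take any $1$-cells $\beta_x\colon Fx\to Gx$ over the $\alpha_x$; such exist as $f$ is full on $1$-cells. For each $k$, lift the two $2$-cells of the adjoint equivalence $\alpha_k$ to $2$-cells $Gk\circ\beta_x\rightleftarrows\beta_y\circ Fk$, choosing identities if $k$ is an identity. This involves no choice if $f$ is faithful on $2$-cells.

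The remaining data, including the units and counits, are $3$-cells whose boundaries have now been lifted. As $f$ is fully faithful on $3$-cells, they lift uniquely, and the lifts are invertible. The remaining axioms, including the triangle equations, equate parallel $3$-cells having the same image under $f$, and so they hold. This gives $\beta\colon F\to G$ over $\alpha$.

To lift a $2$-cell $\Gamma\colon f\beta\to f\beta'$, choose lifts $\beta_x\to\beta'_x$ of the $\Gamma_x$. Its $3$-cell components then lift uniquely and satisfy the axioms, as before. Finally, a $3$-cell of $[\ca,\cc]$ has only $3$-cell components, so it lifts uniquely once its boundary has been lifted.
\end{proof}

\begin{cor}\label{cor:brown}
If $\ca$ is cofibrant, then $[\ca,-]_s$ preserves trivial fibrations and weak equivalences.
\end{cor}

\begin{proof}
Let $f$ be a trivial fibration. Then $[\ca,f]_s$ is locally a trivial fibration by Lemma \ref{lem:lift}, and is surjective on objects because $\ca$ is cofibrant. Now apply Brown's lemma.
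\end{proof}

\subsection{The Gray-category of equivalences}
Let $\two$ be the free Gray-category on a $1$-cell $0\to1$. Unwinding the definition of $[\two,\cb]$ gives the following description, in which a dot denotes composition of $1$-cells, or whiskering, within a hom $2$-category of $\cb$.
\begin{itemize}
\item An object is a $1$-cell $u\colon a_0\to a_1$ of $\cb$.
\item A $1$-cell from $u$ to $v\colon b_0\to b_1$ is a triple $(f_0,f_1,f)$, where $f_i\colon a_i\to b_i$ and $f\colon vf_0\to f_1u$ is an adjoint equivalence.
\item A $2$-cell $(f_0,f_1,f)\to(g_0,g_1,g)$ is a triple $(\xi_0,\xi_1,\xi)$, where $\xi_i\colon f_i\to g_i$ and $\xi\colon g\cdot v\xi_0\to\xi_1u\cdot f$ is an invertible $3$-cell.
\item A $3$-cell $(\xi_0,\xi_1,\xi)\to(\zeta_0,\zeta_1,\zeta)$ is a pair $\phi_i\colon\xi_i\to\zeta_i$ such that $\phi_1u\cdot f$ is the vertical composite $\zeta\ast(g\cdot v\phi_0)\ast\xi^{-1}$.
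\end{itemize}
Let $P\cb\subseteq[\two,\cb]$ be the full sub-Gray-category on the equivalences, and let $s,t\colon P\cb\to\cb$ be the restrictions of $\mathrm{ev}_0$ and $\mathrm{ev}_1$.

\begin{lemma}\label{lem:path}
The Gray-functor $s\colon P\cb\to\cb$ is a trivial fibration, and $\gamma s=\gamma t$.
\end{lemma}

\begin{proof}
The Gray-functor $\cb\cong[\one,\cb]_s\to[\two,\cb]_s$ induced by $\two\to\one$ sends $x$ to $1_x$, and so gives a common section $W$ of $s$ and $t$. In particular, $s$ is surjective on objects.

Let $u,v\in P\cb$. Whiskering with $u$ is a biequivalence $\cb(a_1,b_1)\to\cb(a_0,b_1)$. So for each $f_0$ there are an $f_1$ and an equivalence $vf_0\to f_1u$, which we complete to an adjoint equivalence. Thus $s$ is full on $1$-cells. Given $1$-cells $(f_0,f_1,f)$ and $(g_0,g_1,g)$ from $u$ to $v$, the functor
\[
\cb(a_1,b_1)(f_1,g_1)\longrightarrow\cb(a_0,b_1)(vf_0,g_1u),\qquad \xi_1\longmapsto\xi_1u\cdot f,
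\]
is an equivalence of categories. Since it is essentially surjective, $s$ is full on $2$-cells. Since it is fully faithful, $s$ is fully faithful on $3$-cells.

Hence $\gamma s$ is invertible, with inverse $\gamma W$, and $tW=1$ gives $\gamma t=\gamma s$.
\end{proof}

\subsection{Transposing equivalences}
Let $\oa$ be a non-empty list. By (M), pseudomaps from $\cx$ to either of $[\two,[\oa;\cb]]$ and $[\oa;[\two,\cb]]$ correspond naturally to multimaps $\cx,\two,\oa\rightsquigarrow\cb$. The Yoneda lemma therefore gives an invertible pseudomap
\[
\sigma\colon[\two,[\oa;\cb]]\rightsquigarrow[\oa;[\two,\cb]].
\]
Evaluating a $1$-cell $\alpha$ of $[\oa;\cb]$ at objects $\overline a=(a_1,\dots,a_n)$ gives a $1$-cell $\alpha_{\overline a}$ of $\cb$. We call $\alpha$ a \emph{pointwise equivalence} if each $\alpha_{\overline a}$ is an equivalence. Since evaluation is a Gray-functor, every equivalence is a pointwise equivalence.

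\begin{lemma}\label{lem:transpose}
If $\alpha\colon F\to G$ is a pointwise equivalence in $[\oa;\cb]$, then $H=\sigma\alpha$ is a multimap $\oa\rightsquigarrow P\cb$ with $sH=F$ and $tH=G$.
\end{lemma}

\begin{proof}
Up to the order of the variables, $\alpha\colon\two\to[\oa;\cb]$ and $H\colon\oa\rightsquigarrow[\two,\cb]$ have the same transpose $M\colon\two,\oa\rightsquigarrow\cb$. Substituting the objects $0$ and $1$ into $M$ gives $\mathrm{ev}_0H=F$ and $\mathrm{ev}_1H=G$. Substituting $\overline a$ gives $H(\overline a)=\alpha_{\overline a}$, which lies in $P\cb$. Since $P\cb$ is full in $[\two,\cb]$, the last sentence of Section \ref{sect:homs}, applied $n$ times, shows that $H$ lies in $[\oa;P\cb]$.
\end{proof}

\section{Strictifying pseudomaps and multimaps}\label{sect:strict}

We now compare the two internal homs, first in one variable and then in several.

\begin{prop}\label{prop:strict}
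Let $\ca$ be cofibrant. Then $J\colon[\ca,\cb]_s\to[\ca,\cb]$ is a weak equivalence, and there is a Gray-functor $K\colon[\ca,\cb]\to[\ca,\cb]_s$, natural in $\cb\in\GCat$, with $KJ=1$.
\end{prop}

\begin{proof}
By (Q), $p\colon Q\ca\to\ca$ is a trivial fibration, so it has a section $r\colon\ca\to Q\ca$. We have $pr=1=pq$, and so $r$ and $q$ agree on objects. By Lemma \ref{lem:lift}, the identity on $1_\ca$ lifts along $p$ to pseudo-transformations $\lambda\colon r\to q$ and $\mu\colon q\to r$ with identity $1$-cell components. Both $\mu\lambda$ and $\lambda\mu$ again lift the identity and have identity $1$-cell components. As $p$ is faithful on $2$-cells, the same lemma shows that they are identities.

For a pseudomap $F\colon\ca\rightsquigarrow\cb$, put
\[
KF=F'r\qquad\text{and}\qquad\rho_F=[\ca,F'](\lambda)\colon KF\to F'q=F.
\]
Then $KF$ is a Gray-functor and $\rho_F$ is a strictly invertible $1$-cell. So the full inclusion $J$ is a weak equivalence. Moreover, as in any enriched category, conjugation by these isomorphisms,
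\[
\rho_G^{-1}\circ(-)\circ\rho_F\colon[\ca,\cb](F,G)\to[\ca,\cb](KF,KG),
\]
makes $K$ a Gray-functor.

If $F$ is a Gray-functor, then $F'=Fp$, so $KF=F$ and $\rho_F=1$. Hence $KJ=1$. If $f\colon\cb\to\cc$ is a Gray-functor, then $(fF)'=fF'$, so $K(fF)=f(KF)$ and $\rho_{fF}=[\ca,f](\rho_F)$. Hence $K$ is natural.
\end{proof}

\begin{cor}\label{cor:multi}
Let $\oa$ be a non-empty list of cofibrant Gray-categories.
\begin{enumerate}
\item The functor $[\oa;-]_s$ preserves trivial fibrations, and $[\oa;-]$ preserves weak equivalences.
\item The inclusion $J\colon[\oa;\cb]_s\to[\oa;\cb]$ is a weak equivalence, and has a retraction $K$ natural in $\cb\in\GCat$.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary \ref{cor:brown}, each $[\ca_i,-]_s$ preserves trivial fibrations and weak equivalences. By Proposition \ref{prop:strict} and $2$-out-of-$3$, each $[\ca_i,-]$ preserves weak equivalences. Composing these functors gives (1).

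The inclusion in (2) is the horizontal composite of the natural transformations $J\colon[\ca_i,-]_s\Rightarrow[\ca_i,-]$. These have weak equivalences as components, and all the functors involved preserve weak equivalences, so the composite has weak equivalences as components. The horizontal composite of the retractions $K$ is a retraction of it.
\end{proof}

\section{The characterisation of homotopies and equivalences}\label{sect:equiv}

\subsection{Maps in the homotopy category}
The following definition lets us prove the two bijections of the introduction at once.

\begin{defn}
Let $\oa$ be a non-empty list. A multimap $\theta\colon\oa\rightsquigarrow\ct$ is a \emph{classifier} if, for each $\cc$, the function $F\mapsto F\theta$ is a bijection from $\GCat(\ct,\cc)$ onto the set of objects of $[\oa;\cc]_s\subseteq[\oa;\cc]$.
\end{defn}

The identity $1_\ca$ is a classifier, and by (T) so is $\theta\colon\ca,\cb\rightsquigarrow\ca\otimes\cb$.

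\begin{theorem}\label{thm:key}
Let $\theta\colon\oa\rightsquigarrow\ct$ be a classifier, with each $\ca_i$ cofibrant. Then $\ct$ is cofibrant, and for every Gray-category $\cc$ there is a bijection
\[
\Ho(\ct,\cc)\longrightarrow\pi_0[\oa;\cc],\qquad\gamma F\longmapsto\langle F\theta\rangle.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:multi}(1) and the definition of a classifier, $\GCat(\ct,-)$ sends trivial fibrations to surjections. So $\ct$ is cofibrant, and each element of $\Ho(\ct,\cc)$ has the form $\gamma F$.

\emph{The function is well defined.} By Corollary \ref{cor:multi}(1), the functor $\pi_0[\oa;-]\colon\GCat\to\mathbf{Set}$ inverts weak equivalences, and so factors through $\gamma$. If $\gamma F=\gamma G$, then $F$ and $G$ therefore induce the same function $\pi_0[\oa;\ct]\to\pi_0[\oa;\cc]$. Applying it to $\langle\theta\rangle$ gives $\langle F\theta\rangle=\langle G\theta\rangle$.

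\emph{It is surjective}, because $J\colon[\oa;\cc]_s\to[\oa;\cc]$ is a weak equivalence.

\emph{It is injective.} Suppose that $F\theta\simeq G\theta$. Lemma \ref{lem:transpose} gives $H\colon\oa\rightsquigarrow P\cc$ with $sH=F\theta$ and $tH=G\theta$. The object $KH$ of $[\oa;P\cc]_s$ equals $L\theta$ for some Gray-functor $L\colon\ct\to P\cc$. Since $K$ is a natural retraction,
\[
sL\theta=s(KH)=K(sH)=K(F\theta)=F\theta.
\]
Thus $sL=F$, and likewise $tL=G$. Lemma \ref{lem:path} now gives $\gamma F=\gamma G$.
\end{proof}

\subsection{Pointwise equivalences}
This subsection is not needed for the main theorem. It recovers the $1$-cell cases of \cite[Theorems 7.11 and 7.12]{BL3}.

\begin{theorem}\label{thm:pointwise}
For any Gray-categories $\ca$ and $\cb$, each pointwise equivalence $\alpha\colon F\to G$ in $[\ca,\cb]$ is an equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transpose}, $\sigma(1_F)$ and $\sigma\alpha$ are objects of $[\ca,P\cb]$, and $[\ca,s]$ sends both to $F$. By Lemmas \ref{lem:path} and \ref{lem:lift}, $[\ca,s]$ is locally a trivial fibration, so $h[\ca,s]$ is fully faithful. Hence $\sigma(1_F)\simeq\sigma\alpha$. Applying the pseudomap $\sigma^{-1}$ gives an equivalence $(f_0,f_1,f)\colon1_F\to\alpha$ in $[\two,[\ca,\cb]]$. Its images $f_0$ and $f_1$ under evaluation are invertible in $h[\ca,\cb]$, and $f$ shows that $\alpha f_0=f_1$ in that category. So $\alpha$ is invertible there too.
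\end{proof}

\begin{cor}
Let $F\colon\ca\to\cb$ be a Gray-functor. If there is a Gray-functor $G$ with $GF\simeq1$ in $[\ca,\ca]_s$ and $FG\simeq1$ in $[\cb,\cb]_s$, then $F$ is a triequivalence. The converse holds if $\ca$ and $\cb$ are cofibrant.
\end{cor}

\begin{proof}
Lemma \ref{lem:transpose} gives $H\colon\ca\rightsquigarrow P\ca$ with $sH=GF$ and $tH=1$. By (Q), $sH'=GFp$ and $tH'=p$. Since $\gamma s=\gamma t$ and $\gamma p$ is invertible, $\gamma(GF)=1$. Likewise $\gamma(FG)=1$, so $F$ is a weak equivalence. For the converse, choose $G$ with $\gamma G=(\gamma F)^{-1}$ and apply Theorem \ref{thm:key} to $1_\ca$ and $1_\cb$.
\end{proof}

\section{The symmetric monoidal closed structure on the homotopy category}\label{sect:main}

\subsection{The homotopy multicategory}
We first take equivalence classes of multimaps. This uses nothing about the model structure.

\begin{lemma}\label{lem:H}
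The sets $\HH(\oa;\cb)=\pi_0[\oa;\cb]$ form a symmetric closed multicategory $\HH$, whose operations are induced by those of $\Psd$ and whose internal hom is $[\ca,\cb]$.
\end{lemma}

\begin{proof}
Write $e\colon[\oa;\cb],\oa\rightsquigarrow\cb$ for the evaluation multimaps. Form $e\circ_{i+1}e$, move its two hom variables to the front, and transpose. The result is a binary map
\[
[\ob;\cc],\,[\oa;\cb_i]\rightsquigarrow[\ob_{<i},\oa,\ob_{>i};\cc]
\]
which sends a pair of objects $(G,F)$ to $G\circ_iF$. Fixing either object gives a pseudomap in the other variable, and pseudomaps preserve $\simeq$. So substitution respects $\simeq$. Similarly, permuting the variables $\oa$ in $e$ and transposing gives a pseudomap which acts on objects by that permutation. So the symmetries respect $\simeq$. The axioms pass to the quotient, and so does closedness, because $[\oa,\cb;\cc]=[\oa;[\cb,\cc]]$.
\end{proof}

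Applied to identities, Theorem \ref{thm:key} gives bijections $\Ho(\ca,\cc)\cong\HH(\ca;\cc)$ for cofibrant $\ca$, sending $\gamma F$ to $\langle F\rangle$. These respect composition and identities. We use them to identify $\Ho_c$ with the category of cofibrant objects and unary maps in $\HH$.

Call a multimap $\theta\colon\oa\rightsquigarrow\ct$ \emph{universal in $\HH$} if composition with it is a bijection $\HH(\ct;\cx)\to\HH(\oa;\cx)$ for every Gray-category $\cx$.

\begin{lemma}\label{lem:universal}
Let $\ca,\cb,\cc$ be cofibrant. Then $\ca\otimes\cb$ is cofibrant, and $\theta\colon\ca,\cb\rightsquigarrow\ca\otimes\cb$ is universal in $\HH$. So are
\[
\theta\circ_1\theta\colon\ca,\cb,\cc\rightsquigarrow(\ca\otimes\cb)\otimes\cc
\qquad\text{and}\qquad
\theta\circ_2\theta\colon\ca,\cb,\cc\rightsquigarrow\ca\otimes(\cb\otimes\cc).
\]
\end{lemma}

\begin{proof}
The first two claims follow from Theorem \ref{thm:key}, applied to $\theta$ and then to $1_{\ca\otimes\cb}$. Next consider
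\[
\HH((\ca\otimes\cb)\otimes\cc;\cx)\xrightarrow{\,-\circ\theta\,}\HH(\ca\otimes\cb,\cc;\cx)\xrightarrow{\,-\circ_1\theta\,}\HH(\ca,\cb,\cc;\cx).
\]
The first function is bijective by universality. By closedness, the second is isomorphic to $\HH(\ca\otimes\cb;[\cc,\cx])\to\HH(\ca,\cb;[\cc,\cx])$, and so is bijective too. For $\theta\circ_2\theta$, use the symmetry to move $\ca$ to the last position, and argue in the same way with $[\ca,\cx]$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Bourke--Lobbia]\label{thm:main}
Let $(\GCat,\otimes,\one)$ be the left-sharp skew monoidal structure.
\begin{enumerate}
\item It satisfies Axiom MC. That is, $\one$ is cofibrant and, for cofibrant $\ca$, the functor $-\otimes\ca$ is left Quillen and $\ca\otimes-$ preserves weak equivalences between cofibrant objects.
\item It induces a skew monoidal structure on the homotopy category $\Ho_c$, with $\gamma f\otimes\gamma g=\gamma(f\otimes g)$ and with constraints the images of the given ones under $\gamma$.
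\item This derived structure is symmetric monoidal closed. The internal hom from $\cb$ to $\cc$ is a cofibrant replacement of $[\cb,\cc]_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The derived structure.} The cofibrant objects include $\one$ and are closed under $\otimes$. For Gray-functors $f,g$ between cofibrant objects, \eqref{eq:tensor} gives $\langle f\otimes g\rangle\langle\theta\rangle=\langle\theta\rangle(\langle f\rangle,\langle g\rangle)$ in $\HH$. By universality, $\gamma(f\otimes g)$ depends only on $\gamma f$ and $\gamma g$. Every morphism of $\Ho_c$ comes from a Gray-functor, so functoriality, naturality and the skew monoidal axioms are inherited from $\GCat$. This proves (2).

\emph{Axiom MC.} If $f$ and $g$ are weak equivalences between cofibrant objects, then $\gamma f\otimes\gamma g$ is invertible, so $f\otimes g$ is a weak equivalence. Let $\ca$ be cofibrant. By Corollary \ref{cor:brown} and adjointness, $-\otimes\ca$ preserves cofibrations. The generating trivial cofibrations are maps between cofibrant objects, so it sends them to trivial cofibrations. Hence $[\ca,-]_s$ preserves fibrations as well as trivial fibrations. This proves (1).

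\emph{Associativity.} By \eqref{eq:tensor}, the associator carries one of the two universal ternary maps of Lemma \ref{lem:universal} to the other. It is therefore invertible in $\Ho_c$. The unit constraints are invertible by (T), so $\Ho_c$ is monoidal.

\emph{Symmetry.} We use the usual notation with formal variables for composites in the symmetric multicategory $\HH$. Thus $ab$ stands for $\theta(a,b)$, and $ba$ stands for the multimap $\ca,\cb\rightsquigarrow\cb\otimes\ca$ obtained from $\theta$ by exchanging its inputs. The equations \eqref{eq:tensor} read
\[
(f\otimes g)(ab)=(fa)(gb)\qquad\text{and}\qquad\mathsf a((ab)c)=a(bc).
\]
By Lemma \ref{lem:universal}, a map out of $\ca\otimes\cb$ in $\Ho_c$ is determined by its value on $ab$, and a map out of $(\ca\otimes\cb)\otimes\cc$ by its value on $(ab)c$.

By universality, there is a unique morphism $\mathsf c\in\Ho_c(\ca\otimes\cb,\cb\otimes\ca)$ with $\mathsf c(ab)=ba$. It is natural, since $\mathsf c\,(f\otimes g)$ and $(g\otimes f)\,\mathsf c$ both send $ab$ to $(gb)(fa)$. We have $\mathsf{cc}=1$, since both sides send $ab$ to $ab$. The two sides of the hexagon equation $\mathsf{a\,c\,a}=(1\otimes\mathsf c)\,\mathsf a\,(\mathsf c\otimes1)$ act by
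\[
(ab)c\mapsto a(bc)\mapsto(bc)a\mapsto b(ca)\qquad\text{and}\qquad(ab)c\mapsto(ba)c\mapsto b(ac)\mapsto b(ca),
\]
so they agree. Thus $\mathsf c$ is a symmetry.

\emph{Closedness.} For cofibrant $\ca$ and $\cb$, Theorem \ref{thm:key}, used twice, and Proposition \ref{prop:strict} give bijections
\[
\Ho(\ca\otimes\cb,\cc)\cong\pi_0[\ca,[\cb,\cc]]\cong\Ho(\ca,[\cb,\cc])\cong\Ho(\ca,[\cb,\cc]_s).
\]
By (T) the composite sends $\gamma F$ to $\gamma\widehat F$, so it is natural in $\ca\in\Ho_c$. Hence any cofibrant replacement of $[\cb,\cc]_s$ represents $\Ho_c(-\otimes\cb,\cc)$. This completes the proof of (3).
\end{proof}

Since a Gray-functor inverted by $\gamma$ is a weak equivalence, we also recover \cite[Corollary 8.25]{BL3}.

\begin{cor}
For cofibrant $\ca$, $\cb$ and $\cc$, the associator $(\ca\otimes\cb)\otimes\cc\to\ca\otimes(\cb\otimes\cc)$ is a triequivalence.
\end{cor}

\begin{thebibliography}{99}

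\bibitem{BKP} R.~Blackwell, G.~M.~Kelly and A.~J.~Power. Two-dimensional monad theory. \emph{J. Pure Appl. Algebra} 59 (1989), 1--41.

\bibitem{Bourke} J.~Bourke. Skew structures in 2-category theory and homotopy theory. \emph{J. Homotopy Relat. Struct.} 12 (2017), 31--81.

\bibitem{BG} J.~Bourke and N.~Gurski. A cocategorical obstruction to tensor products of Gray-categories. \emph{Theory Appl. Categ.} 30 (2015), 387--409.

\bibitem{BL1} J.~Bourke and G.~Lobbia. A skew approach to enrichment for Gray-categories. \emph{Adv. Math.} 434 (2023), 109327. We refer to the corrected version, arXiv:2212.12358.

\bibitem{BL2} J.~Bourke and G.~Lobbia. The symmetric skew monoidal structure of Gray-categories. arXiv:2610.31410, 2026.

\bibitem{BL3} J.~Bourke and G.~Lobbia. Semi-strict 4-categories as enriched categories. arXiv:2610.31448, 2026.

\bibitem{CHS} T.~Coquand, J.~H\"ofer and C.~Sattler. Constructive higher sheaf models with applications to synthetic mathematics. arXiv:2605.15126, 2026.

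\bibitem{Gohla} B.~Gohla. Mapping spaces of Gray-categories. \emph{Theory Appl. Categ.} 29 (2014), 100--187.

\bibitem{Gurski} N.~Gurski. Biequivalences in tricategories. \emph{Theory Appl. Categ.} 26 (2012), 349--384.

\bibitem{Hermida} C.~Hermida. Representable multicategories. \emph{Adv. Math.} 151 (2000), 164--225.

\bibitem{Hovey} M.~Hovey. \emph{Model categories}. Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.

\bibitem{Lack} S.~Lack. A Quillen model structure for Gray-categories. \emph{J. K-Theory} 8 (2011), 183--221.

\end{thebibliography}

\end{document}
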